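\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{{\rm Id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nat}{{\rm Nat}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ExFac}{{\rm ExFac}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Bimod}{{\rm Bimod}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\op}{{\rm op}}
\newcommand{\one}{{\bf 1}}
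\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\tA}{\widetilde{\mathscr{A}}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}

\begin{document}

\title[Products and exact factorizations]{Products of tensor subcategories and the structure of exact factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the product $\A\C$ of two tensor subcategories of a tensor category is equivalent to $\A\bt_{\A\cap\C}\C$ whenever one of them is finite, and that this can fail if both are infinite. This removes the exactness hypothesis from the Basak--Gelaki criterion for exact factorizations of finite tensor categories, and answers their two questions. We then show that the adjoint subcategory of any exact factorization is the ordinary Deligne product of the adjoint subcategories of the factors, and describe all exact factorizations when the universal grading group schemes are reduced (e.g., in characteristic zero). Finally, we prove that the correspondence between extensions and exact factorizations is bijective for every indecomposable exact module category.
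\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Recall that for any two subgroups $G_1,G_2$ of a finite group $G$, the set $G_1G_2$ is the quotient of $G_1\times G_2$ by a free action of $G_1\cap G_2$. Hence
$$|G_1G_2|\,|G_1\cap G_2|=|G_1|\,|G_2|,$$
and an exact factorization $G=G_1G_2$ can be recognized by checking that the intersection is trivial and comparing orders.

Gelaki \cite{G} proved the analogous statements for fusion categories. Basak and Gelaki \cite{BG} considered tensor subcategories $\A,\C$ of a finite tensor category $\B$. They characterized exact factorizations $\B=\A\bullet\C$ in \cite[Theorem 3.11]{BG}, where the dimension criterion carries the hypothesis that $\B$ is an exact module category over $\A\bt\C^{\op}$. Their dimension formula for $\A\C$ requires, in addition, that $\A\cap\C$ be semisimple. Assuming only $\A\cap\C=\Vect$, they asked whether $X\ot Y$ is simple for simple $X\in\A$, $Y\in\C$, and whether exactness follows from $\FPdim(\B)=\FPdim(\A)\FPdim(\C)$ \cite[Questions 3.4, 3.12]{BG}. They also constructed maps in both directions between extensions with respect to a module category $\M$ and exact factorizations \cite[Theorem 5.1]{BG}, and showed that these are bijective when $\M$ is the regular module category or comes from a fiber functor. The dimension formula is known as well when one of the two subcategories is central; see \cite[Lemma 4.8]{Sh2} and \cite[Section 3]{SY}.

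The structure of exact factorizations has been studied in the semisimple case. M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} proved that for fusion categories the universal grading group of $\B=\A\bullet\C$ factorizes exactly, and that the adjoint subcategory $\B_{\ad}$ has the fusion rules of $\A_{\ad}\bt\C_{\ad}$. They asked whether every exact factorization is a bicrossed product. Etingof, Nikshych and Ostrik \cite[Theorem 1.2]{ENO2} showed that a semisimple exact factorization with the fusion rules of $\A\bt\C$ is the Deligne product if both factors have trivial universal grading group. By passing repeatedly to adjoint subcategories, they reduced exact factorizations of fusion categories to towers of graded extensions.

In this paper we prove the following, over an algebraically closed field of any characteristic.
\begin{enumerate}
\item
If one of two tensor subcategories $\A,\C$ of a tensor category $\B$ is finite, then $\A\bt_{\A\cap\C}\C\cong\A\C$ (Theorem \ref{product}). Finiteness cannot be dropped (Example \ref{affine}). For finite $\B$ we always have
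$$\FPdim(\A\C)\,\FPdim(\A\cap\C)=\FPdim(\A)\,\FPdim(\C)$$
(Theorem \ref{dim}), and both questions of \cite{BG} have a positive answer (Corollary \ref{simple}, Theorem \ref{criterion}).
\item
For every exact factorization $\B=\A\bullet\C$ of finite tensor categories we have $\B_{\ad}\cong\A_{\ad}\bt\C_{\ad}$ as \emph{tensor} categories, and the universal grading group scheme factorizes exactly as $U(\B)=U(\A)U(\C)$ (Theorem \ref{split}). Thus a single graded extension of a Deligne product always suffices, and semisimplicity is not needed.
\item
If $U(\A)$ and $U(\C)$ are reduced, then the exact factorizations $\A\bullet\C$ are precisely the graded products of an extension of $\A_{\ad}$ and an extension of $\C_{\ad}$, of a specified kind, whose pentagon axioms fail by mutually inverse $4$-cocycles (Theorem \ref{classification}). The cocycle cannot be removed, and the answer to the question of \cite{MPP} is negative (Example \ref{notbicrossed}).
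\item
The maps of \cite[Theorem 5.1]{BG} are mutually inverse for every $\M$ (Theorem \ref{bijection}). So (2) and (3) describe extensions too.
\end{enumerate}
Reducedness holds in characteristic zero, and for fusion categories in any characteristic. We do not obtain the description (3) for nonreduced group schemes; in that case we prove only (1), (2) and (4).

The proof of (1) relies on the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} on exact algebras. The proof of (2) uses the subalgebras of the canonical algebra in the Drinfeld center that are attached to tensor subcategories \cite{DMNO,SY}. For (3) we use the extension theory of \cite{ENO1,DN}; a cancellation of scalars of a similar kind appears in \cite[Section 3.2]{ENO2}.

The paper is organized as follows. Section \ref{prelim} collects background material and auxiliary lemmas. In Section \ref{products} we study products of tensor subcategories, in Section \ref{structure} the structure of exact factorizations, and in Section \ref{extensions} extensions.

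\section{Preliminaries}\label{prelim}

We fix an algebraically closed field $k$ and follow the conventions of \cite{EGNO}. In particular, tensor categories are locally finite, but not necessarily finite. We write $\C^{\op}$ for $\C$ with the reversed tensor product, and suppress associativity constraints where possible. Statements of \cite{BG} are numbered as in its arXiv version.

\subsection{Tensor subcategories}\label{subcats}
Subcategories are assumed to be full and closed under subquotients and finite direct sums. An \emph{embedding} is an equivalence onto such a subcategory. We denote by $\langle X\rangle$ the tensor subcategory generated by an object $X$. If $\A\subset\B$ is a tensor subcategory and $Z\in\B$, let $\Gamma_\A(Z)$ be the largest subobject of $Z$ lying in $\A$. The functor $\Gamma_\A$ is right adjoint to the inclusion, so $\Gamma_\A(X\ot Z)=X\ot\Gamma_\A(Z)$ for $X\in\A$.

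\begin{lemma}\label{embedding}
An exact fully faithful functor $T$ between locally finite abelian categories which takes simple objects to simple objects is an embedding.
\end{lemma}

\begin{proof}
Let $0\ne W\subset T(M)$. A simple subobject of $W$ is a composition factor of $T(M)$, so it has the form $T(S)$, and its inclusion comes from a monomorphism $S\to M$. Passing to $M/S$ and inducting on the length, we get $W=T(M')$ for some $M'\subset M$.
\end{proof}

For a finite tensor category $\A$, let $\mathcal{O}(\A)$ be the set of its simple objects up to isomorphism, and let $P_\A(X)$ be the projective cover of $X$. The virtual projective object $R_\A:=\sum_{X\in\mathcal{O}(\A)}\FPdim(X)P_\A(X)$ satisfies $\FPdim(R_\A)=\FPdim(\A)$ and, for all $X\in\A$,
$$XR_\A=R_\A X=\FPdim(X)R_\A,\qquad \dim\Hom(R_\A,X)=\FPdim(X).$$

Let $F:\A\to\A_1$ be a surjective tensor functor between finite tensor categories, with right adjoint $I$. Then $F$ preserves projectives, and every object of $\A_1$ is a quotient of $F(P)$ for some projective $P$. Moreover, $\FPdim(I(\one))=\FPdim(\A)/\FPdim(\A_1)$, and $F$ is an equivalence if this ratio is $1$ \cite[Theorem 6.1.16, Lemma 6.2.4, Proposition 6.3.4]{EGNO}.

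\subsection{Exact module categories}
Let $\A$ be a finite tensor category. For an algebra $E\in\A$, let $\Mod(E)_\A$ be the category of right $E$-modules in $\A$. Every finite $\A$-module category has this form, with $E$ the internal End of a projective generator. If $\A\subset\B$ are finite tensor categories, then $\B\bt_\A\Mod(E)_\A=\Mod(E)_\B$ \cite{DSS}.

The following was conjectured by Etingof and Ostrik. For Hopf algebras it is due to Skryabin \cite{Sk}.

\begin{theorem}[{\cite[Theorem 7.1]{CSZ}}]\label{csz}
The $\A$-module category $\Mod(E)_\A$ is exact if and only if $E$ has no nonzero nilpotent ideals.
\end{theorem}

For an object $S$ of a locally finite $\A$-module category, let $\A S$ be the subcategory of subquotients of the objects $X\ot S$, $X\in\A$. The next lemma is a variant of the description in \cite{CSZ} of modules annihilated by the radical.

\begin{lemma}\label{cyclic}
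If $S$ is simple, then $\A S$ is a finite indecomposable exact $\A$-module category. In particular, if $0\ne M\in\A S$, then every object of $\A S$ is a quotient of $X\ot M$ for some $X\in\A$.
\end{lemma}

\begin{proof}
Let $P$ be a projective generator of $\A$. Every object of $\A S$ is a subquotient of a multiple of $P\ot S$, so $\A S$ is finite \cite[Proposition 2.14]{D}. Write $\A S=\Mod(E)_\A$, and let $J\subset E$ be a nilpotent ideal. Then $SJ\ne S$, so $SJ=0$. Hence $J$ annihilates all subquotients of the modules $X\ot S$, among them $E$. Thus $J=0$, and $\A S$ is exact by Theorem \ref{csz}. It is indecomposable, since it is generated by a simple object. The last assertion holds in any indecomposable exact module category \cite[Sections 7.6, 7.10]{EGNO}.
\end{proof}

\subsection{The canonical algebra}\label{canonical}
Let $\B$ be a finite tensor category, $\Z(\B)$ its center, and $c_{V,X}:V\ot X\to X\ot V$ the half-braiding of $V\in\Z(\B)$. We have $\FPdim(\Z(\B))=\FPdim(\B)^2$. Since $\Z(\B)$ is nondegenerate, the centralizer $\E'$ of a tensor subcategory $\E\subset\Z(\B)$ satisfies \cite[Section 4]{Sh2}
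\begin{equation}\label{centralizer}
\E''=\E,\qquad \FPdim(\E)\FPdim(\E')=\FPdim(\B)^2.
\end{equation}
The forgetful functor $F:\Z(\B)\to\B$ is surjective. Let $I$ be its right adjoint, with (epic) counit $\epsilon_X:FI(X)\to X$. Since $V\ot I(X)\cong I(F(V)\ot X)$, we have:
\begin{equation}\label{determined}
\begin{gathered}
\text{a morphism in $\Z(\B)$ with target $V\ot I(X)$ is determined}\\
\text{by its composition with $\Id_V\ot\epsilon_X$.}
\end{gathered}
\end{equation}

Set $L=L_\B:=I(\one)$ and $\epsilon:=\epsilon_\one$. As an object of $\B$, $L$ is the end $\int_{X\in\B}X\ot X^*$ \cite{Sh1}. This end is a finite limit, as it can be computed on a projective generator, so it is preserved by exact functors. There is a natural transformation $\pi_X:L\ot X\to X$ with $\pi_\one=\epsilon$, which induces isomorphisms
\begin{equation}\label{universal}
\Hom_\B(Z,W\ot L)\cong\Nat(Z\ot-,W\ot-),\qquad Z,W\in\B.
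\end{equation}
The half-braiding $c_{L,W}$ corresponds under (\ref{universal}) to $X\mapsto\pi_{W\ot X}$. In particular, $\pi_W=(\Id_W\ot\epsilon)c_{L,W}$.

\begin{lemma}\label{centralizes}
Let $K\subset L$ be a subobject in $\Z(\B)$. An object $V\in\Z(\B)$ centralizes $K$ if and only if $\pi_V=\epsilon\ot\Id_V$ on $K\ot V$.
\end{lemma}

\begin{proof}
By (\ref{determined}), $c_{K,V}c_{V,K}=\Id$ if and only if
$$(\Id_V\ot\epsilon)c_{K,V}c_{V,K}=\Id_V\ot\epsilon$$
on $V\ot K$. The left side is $\pi_Vc_{V,K}$. The right side is $(\epsilon\ot\Id_V)c_{V,K}$, by naturality of $c_{V,-}$.
\end{proof}

Let $\C\subset\B$ be a tensor subcategory. Call $\phi\in\Nat(Z\ot-,W\ot-)$ \emph{$\C$-linear} if $\phi_{X\ot Y}=\phi_X\ot\Id_Y$ for all $X\in\B$, $Y\in\C$. Let $K_\C\subset L$ be the largest subobject on which $\pi$ is $\C$-linear. It is an intersection of kernels, so (\ref{universal}) identifies $\Hom_\B(Z,W\ot K_\C)$ with the space of $\C$-linear transformations. The restriction of $X\mapsto\pi_{W\ot X}$ to $K_\C$ is $\C$-linear, so $c_{L,W}$ maps $K_\C\ot W$ into $W\ot K_\C$. Thus $K_\C$ is a subobject of $L$ in $\Z(\B)$ (cf.\ \cite{DMNO,SY}). By Lemma \ref{centralizes},
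\begin{equation}\label{KC}
K_\C\ \text{centralizes every}\ W\in\Z(\B)\ \text{with}\ F(W)\in\C.
\end{equation}

\subsection{The universal grading}
A \emph{grading} of a finite tensor category $\B$ by a finite group scheme $G$ is an algebra map $u:\OO(G)\to\End(\Id_\B)$ such that
$$u(f)_{X\ot Y}=\sum u(f_1)_X\ot u(f_2)_Y,\qquad u(f)_\one=\varepsilon(f).$$
It is \emph{faithful} if $u$ is injective. Its \emph{trivial component} consists of the objects on which $u=\varepsilon$. For a reduced group scheme, that is, a finite group, these are the usual notions.

Let $\E\subset\Z(\B)$ be the subcategory of objects $V$ with $F(V)\in\Vect$. A half-braiding on $\one^{\oplus n}$ is an invertible matrix $(z_{ij})$ over the commutative algebra $\End(\Id_\B)$ such that $(z_{ij})_{X\ot Y}=\sum_l(z_{il})_X\ot(z_{lj})_Y$. The maps $\End(X)\ot\End(Y)\to\End(X\ot Y)$ are injective. Therefore the entries of all such matrices span a commutative Hopf algebra $\OO(U(\B))\subset\End(\Id_\B)$, whose category of comodules is $\E$. This is the \emph{universal grading}: the image of any grading $u$ lies in $\OO(U(\B))$, and $u$ is a map of Hopf algebras. Note that $U(\B)$ is reduced if ${\rm char}(k)=0$ or $\B$ is semisimple. If $\B=\Rep(H)$ for a Hopf algebra $H$, then $\OO(U(\B))$ is the largest central Hopf subalgebra of $H$.

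Define the \emph{adjoint subcategory} by $\B_{\ad}:=\langle F(L_\B)\rangle$. For fusion categories the following is due to Gelaki and Nikshych \cite{GN}.

\begin{proposition}\label{adjoint}
The trivial component of the universal grading is $\B_{\ad}$, and $\FPdim(\B)=|U(\B)|\,\FPdim(\B_{\ad})$.
\end{proposition}

\begin{proof}
We first show that $\langle L\rangle'=\E$. Lemma \ref{centralizes} gives $\E\subset\langle L\rangle'$. Conversely, let $V$ centralize $L$, and set $X:=F(V)\oplus\one$. By the same lemma, the map $L\to X\ot X^*$ adjoint to $\pi_X$ has image $\one$. Identify $\B$ with the category of modules over a finite dimensional algebra $R$. There is an exact faithful functor from $R$-bimodules to $\B$ taking $\Hom_k(Y,Y_1)$ to $Y_1\ot Y^*$. It takes $R\to\End_k(X)$ to $L\to X\ot X^*$. Hence $R/{\rm Ann}(X)$ is a simple bimodule. So $X$ is a multiple of a single simple object, which must be $\one$. Thus $V\in\E$, and $\langle L\rangle=\E'$ by (\ref{centralizer}).

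Let $\B_0$ be the trivial component. It consists of the objects $X$ such that $c_{V,X}$ is the flip for all $V\in\E$. For $W\in\Z(\B)$ and $V\in\E$, the map $c_{W,V}$ is always the flip. So $W\in\E'$ if and only if $F(W)\in\B_0$, and hence $\B_{\ad}\subset\B_0$. Now let $X\in\B_0$ and $V\in\E$. By naturality, the double braiding of $V\ot I(X)$ has the same composition with $\Id_V\ot\epsilon_X$ as the identity. By (\ref{determined}), $I(X)\in\E'=\langle L\rangle$. Since $X$ is a quotient of $FI(X)$, it lies in $\B_{\ad}$.

We have shown that $\B_0=\B_{\ad}$, and that $F:\E'\to\B_{\ad}$ is surjective with right adjoint $I$. Therefore
$$\FPdim(\E')/\FPdim(\B_{\ad})=\FPdim(L)=\FPdim(\B).$$
As $\FPdim(\E)=|U(\B)|$, the formula follows from (\ref{centralizer}).
\end{proof}

\subsection{Twisted graded extensions}
Let $\T$ be a finite tensor category, $G$ a finite group, and $\nu\in Z^4(G,k^\times)$ a normalized cocycle. A \emph{$\nu$-twisted $G$-extension} of $\T$ consists of invertible $\T$-bimodule categories $\T_g$, $g\in G$, with $\T_e=\T$, together with bimodule equivalences and isomorphisms of bimodule functors
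$$m_{g,h}:\T_g\bt_\T\T_h\to\T_{gh},\qquad a_{f,g,h}:m_{fg,h}(m_{f,g}\bt\Id)\to m_{f,gh}(\Id\bt m_{g,h}).$$
We require that $m,a$ be the canonical ones when an index equals $e$, and that the two sides of the pentagon axiom differ by the scalar $\nu$. Any such collection $(\T_g,m,a)$ satisfies the last condition for a unique $\nu$. For $\nu=1$ these data are the same as a finite tensor category $\bigoplus_g\T_g$, faithfully graded by $G$, with trivial component $\T$; its dimension is $|G|\,\FPdim(\T)$. See \cite[Sections 6--8]{ENO1}, and \cite[Theorem 8.5]{DN} for finite tensor categories.

\begin{lemma}\label{kunneth}
Let $\mathscr{P},\mathscr{P}'$ and $\mathscr{Q},\mathscr{Q}'$ be invertible bimodule categories over $\T_1$ and $\T_2$, respectively.
\begin{enumerate}
\item
Every $\T_1\bt\T_2$-bimodule equivalence $\mathscr{P}\bt\mathscr{Q}\to\mathscr{P}'\bt\mathscr{Q}'$ is isomorphic to a product $m^1\bt m^2$ of bimodule equivalences, which are unique up to isomorphism.
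\item
Every isomorphism between two such products is a product $a^1\bt a^2$ of isomorphisms, which are unique up to mutually inverse scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Writing categories of right exact bimodule functors as categories of bimodules over algebras, we see that
$$\Fun(\mathscr{P}\bt\mathscr{Q},\mathscr{P}'\bt\mathscr{Q}')=\Fun(\mathscr{P},\mathscr{P}')\bt\Fun(\mathscr{Q},\mathscr{Q}').$$
The bimodule endofunctors of an invertible bimodule category form a tensor category (the center), so an equivalence is a simple object. It is therefore a product of uniquely determined simple objects $m^1,m^2$. Applying this to the inverse equivalence shows that $m^1,m^2$ are equivalences. Part (2) follows from Schur's lemma.
\end{proof}

\subsection{Exact sequences}\label{exseq}
Let $\A,\C$ be finite tensor categories, and let $\M$ be an indecomposable exact $\A$-module category. An \emph{extension of $\C$ by $\A$ with respect to $\M$} is a sequence
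\begin{equation}\label{ES}
\A\xrightarrow{\iota}\B\xrightarrow{\Phi}\C\bt\End(\M),
\end{equation}
where $\iota$ is an embedding of finite tensor categories, and $\Phi$ is a surjective normal exact monoidal functor with kernel $\A$ \cite{EG}. Here $\End(\M)$ consists of right exact functors, and a monoidal identification of $\Phi\iota$ with the action of $\A$ on $\M$ is part of the data. Let $\Ext(\C,\A,\M)$ be the set of extensions, up to tensor equivalences which intertwine $\iota$ and $\Phi$ compatibly with these identifications.

We view $\C\bt\End(\M)$ as the category of right exact endofunctors of $\C\bt\M$ that commute with the right action of $\C$. Then $\B$ acts on $\C\bt\M$. By \cite[Theorem 3.6]{EG}, the $\B$-module functor
\begin{equation}\label{phistar}
\Phi_*:\B\bt_\A\M\to\C\bt\M
\end{equation}
extending $M\mapsto\one\bt M$ is an equivalence.

\section{Products of tensor subcategories}\label{products}

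In this section $\A,\C$ are tensor subcategories of a tensor category $\B$, and $\D:=\A\cap\C$. Let $\A\C\subset\B$ be the subcategory of subquotients of the objects $X\ot Y$, $X\in\A$, $Y\in\C$.

If $\A$ is finite then so is $\D$, and $\C$ is the directed union of its finite $\D$-module subcategories $\N$. By $\A\bt_\D\C$ we then mean the direct limit of the categories $\A\bt_\D\N$. The case of finite $\C$ is symmetric.

\begin{theorem}\label{product}
Assume that $\A$ or $\C$ is finite. Then the functor $T:\A\bt_\D\C\to\B$ induced by the tensor product is an embedding, with image $\A\C$.
\end{theorem}

\begin{proof}
Reversing the tensor product if necessary, we may assume that $\A$ is finite. It suffices to show that $T$ is an embedding on $\A\bt_\D\N$ for every finite $\D$-module subcategory $\N\subset\C$. Indeed, the image of $T$ is then closed under subquotients, contains all $X\ot Y$, and consists of quotients of such objects.

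Let $Q$ be a projective generator of $\N$, and let $E:=\Gamma_\D(Q\ot Q^*)$ be its internal End. The functors $-\ot_EQ$ and $\Gamma_\D(-\ot Q^*)$ are mutually inverse equivalences between $\Mod(E)_\D$ and $\N$. We have $\A\bt_\D\N=\Mod(E)_\A$ and $T(M)=M\ot_EQ$. The $\A$-module functor $T$ has the right adjoint
$$R:\B\to\Mod(E)_\A,\qquad R(Z)=\Gamma_\A(Z\ot Q^*).$$
Any $M\in\Mod(E)_\A$ is a quotient of the free module $M\ot E$, and $E$ has a composition series in $\Mod(E)_\D$. So every simple $M$ lies in $\A S$ for some simple $S\in\Mod(E)_\D$. Note that $S$ is also simple in $\Mod(E)_\A$.

\emph{Step 1: $T$ is exact.} Let $\Tor_i(M)\in\B$ be the homology of the bar complex $M\ot E^{\ot\bullet}\ot Q$. This complex is exact as a functor of $M$, so there are long exact sequences. Moreover, $\Tor_0=T$ and $\Tor_i(X\ot M)=X\ot\Tor_i(M)$ for $X\in\A$. If $M\in\Mod(E)_\D$ then $\Tor_1(M)=0$, because the bar resolution of $M$ lies in $\Mod(E)_\D$, where $T$ is exact.

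Let $M\in\A S$ be simple, with $S$ as above, and let $0\ne P\in\A$ be projective. By Lemma \ref{cyclic}, $P\ot M$ is projective in $\A S$ and is a quotient of some $X\ot S$. So it is a direct summand of $X\ot S$. Hence $P\ot\Tor_1(M)=0$, and therefore $\Tor_1(M)=0$. By induction on the length, $\Tor_1$ vanishes identically.

\emph{Step 2: $T$ is fully faithful.} For $Y\in\N$ the object $Y\ot Q^*$ lies in $\C$, so $R(Y)=\Gamma_\D(Y\ot Q^*)$. Hence the unit $M\to RT(M)$ is an isomorphism for $M\in\Mod(E)_\D$. The adjunction is $\A$-linear, so the unit is an isomorphism on all cofree modules $X\ot E^*$, $X\in\A$. Every module embeds in a cofree one, and is therefore the kernel of a morphism between cofree modules. Since $RT$ is left exact by Step 1, the unit is always an isomorphism.

\emph{Step 3: $T$ preserves simple objects.} Let $M\in\A S$ be simple. The object $T(S)$ is simple in $\N$, hence in $\B$, and $T(M)\in\A\,T(S)$ by Step 1. Let $0\ne W\subset T(M)$. By Lemma \ref{cyclic}, $W$ is a quotient of $X\ot T(S)=T(X\ot S)$ for some $X\in\A$. By Step 2, the composition $T(X\ot S)\to W\subset T(M)$ equals $T(f)$ for some nonzero $f:X\ot S\to M$. As $M$ is simple, $f$ is surjective. Thus $W=T(M)$.

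The theorem now follows from Lemma \ref{embedding}.
\end{proof}

In particular, \cite[Question 3.4]{BG} has a positive answer.

\begin{corollary}\label{simple}
Assume that $\A$ or $\C$ is finite, and $\A\cap\C=\Vect$. Then for all simple $X\in\A$ and $Y\in\C$, the object $X\ot Y$ is simple, and it determines $X$ and $Y$. \qed
\end{corollary}

Now let $\B$ be finite. As in \cite{BG}, set
$$R_{\A\C}:=\sum_{Z\in\mathcal{O}(\A\C)}\FPdim(Z)P_{\A\C}(Z),\qquad\FPdim(\A\C):=\FPdim(R_{\A\C}).$$

\begin{theorem}\label{dim}
Let $\A,\C$ be any tensor subcategories of a finite tensor category $\B$. Then the following hold:
\begin{enumerate}
\item
$\A\C$ is an indecomposable exact $\A\bt\C^{\op}$-module category.
\item
$\FPdim(\A\C)\,\FPdim(\D)=\FPdim(\A)\,\FPdim(\C)$.
\item
$\FPdim(\B)\,\FPdim(\D)\ge\FPdim(\A)\,\FPdim(\C)$, with equality if and only if $\B=\A\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
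(1) Apply Lemma \ref{cyclic} to the simple object $\one$ of the $\A\bt\C^{\op}$-module category $\B$.

(2) By (1), $R_\A R_\C$ is a virtual projective object of $\A\C$. So $\mu(Z):=\dim\Hom(R_\A R_\C,Z)$ is additive on exact sequences in $\A\C$, and
$$\mu(X\ot Z\ot Y)=\FPdim(X)\,\mu(Z)\,\FPdim(Y),\qquad X\in\A,\ Y\in\C.$$
Let $\lambda$ be the maximum of $\mu(Z)/\FPdim(Z)$ over $Z\in\mathcal{O}(\A\C)$, attained at $Z_0$. The additive function $\lambda\FPdim-\mu$ is nonnegative and vanishes on all $X\ot Z_0\ot Y$. By Lemma \ref{cyclic} it vanishes identically. Thus $R_\A R_\C=\lambda R_{\A\C}$ and $\lambda=\mu(\one)$.

For $Y\in\mathcal{O}(\C)$, the object $P_\C(Y)^*$ is the injective hull of $Y^*$ in $\C$. Hence $\Gamma_\A(P_\C(Y)^*)=\Gamma_\D(P_\C(Y)^*)$ is $P_\D(Y)^*$ if $Y\in\D$, and is zero otherwise. Therefore
\begin{align*}
\lambda&=\sum_{Y\in\mathcal{O}(\C)}\FPdim(Y)\dim\Hom(R_\A,P_\C(Y)^*)\\
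&=\sum_{Y\in\mathcal{O}(\D)}\FPdim(Y)\FPdim(P_\D(Y))=\FPdim(\D).
\end{align*}
Now apply $\FPdim$ to $R_\A R_\C=\lambda R_{\A\C}$.

(3) Each $P_{\A\C}(Z)$ is a quotient of $P_\B(Z)$, so $\FPdim(\A\C)\le\FPdim(\B)$. Equality means that $P_\B(Z)\in\A\C$ for all $Z\in\mathcal{O}(\B)$, that is, $\A\C=\B$.
\end{proof}

Following \cite[Definition 3.9]{BG}, we write $\B=\A\bullet\C$ if $\A\cap\C=\Vect$ and $\B$ is exact and indecomposable over $\A\bt\C^{\op}$. The implication (3)$\Rightarrow$(1) below answers \cite[Question 3.12]{BG}.

\begin{theorem}\label{criterion}
Let $\A,\C$ be tensor subcategories of a finite tensor category $\B$. The following are equivalent:
\begin{enumerate}
\item
$\B=\A\bullet\C$.
\item
The functor $\ot:\A\bt\C\to\B$ is an equivalence.
\item
$\A\cap\C=\Vect$ and $\FPdim(\B)\le\FPdim(\A)\FPdim(\C)$.
\item
$\B=\A\C$ and $\FPdim(\B)\ge\FPdim(\A)\FPdim(\C)$.
\end{enumerate}
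\end{theorem}

\begin{proof}
By Theorem \ref{dim}(1), condition (1) says that $\B=\A\C$ and $\D=\Vect$. We have $\FPdim(\D)\ge1$, with equality only for $\D=\Vect$. So (1), (3) and (4) are equivalent by Theorem \ref{dim}(3). Theorem \ref{product} shows that (1) implies (2). Finally, (2) implies (4), since the simple objects of $\B$ and their projective covers are then the objects $X\ot Y$ and $P_\A(X)\ot P_\C(Y)$.
\end{proof}

\begin{remark}
The condition $\A\cap\C=\Vect$ cannot be omitted from (3), and it has to be understood in \cite[Theorem 3.11(3)]{BG} as well. For example, take $\B=\Vect(\mathbb{Z}/4)$ and $\A=\C=\Vect(\mathbb{Z}/2)$.
\end{remark}

Theorem \ref{product} and Corollary \ref{simple} are false without a finiteness assumption.

\begin{example}\label{affine}
Let $k=\mathbb{C}$, let $q\in\mathbb{C}^\times$ not be a root of unity, and let $\B$ be the category of finite dimensional type $1$ modules over $U_q(\widehat{\mathfrak{sl}}_3)$. We use the following facts \cite{CP,FR}. The $q$-character $\chi_q$ is a ring homomorphism from the Grothendieck ring of $\B$ to Laurent polynomials in variables $Y_{i,a}$, $i=1,2$, $a\in\mathbb{C}^\times$, and it has nonnegative coefficients on objects. The simple objects are labelled by the monomials with no negative exponents, and the label of a simple object occurs in its $q$-character. Write $Y_{i,n}$ for $Y_{i,q^n}$, and let $V_i(n)$ be the $3$-dimensional simple module labelled by $Y_{i,n}$. With $j=3-i$, we have
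$$\chi_q(V_i(n))=Y_{i,n}+Y_{i,n+2}^{-1}Y_{j,n+1}+Y_{j,n+3}^{-1},$$
and the two duals of $V_i(n)$ are $V_j(n\pm3)$. The module $V_1(0)\ot V_1(2)$ has $V_2(1)$ as a composition factor, so it is not simple.

Let $\A:=\langle V_1(0)\rangle$ and $\C:=\langle V_1(2)\rangle$. (Subcategories of this kind are studied in \cite{KKOP}.) We claim that $\A\cap\C=\Vect$. A simple object of $\A$ is a composition factor of a tensor product of modules $V_1(6r)$ and $V_2(6r+3)$, $r\in\mathbb{Z}$. The variables $Y_{1,6r+2}$ and $Y_{2,6r+5}$ never occur with a positive exponent in the $q$-characters of these modules. So a monomial without negative exponents in a product of these $q$-characters cannot use any of the middle terms. Hence labels of simple objects of $\A$ involve only the variables $Y_{1,6r}$ and $Y_{2,6r+3}$. In the same way, labels of simple objects of $\C$ involve only $Y_{1,6r+2}$ and $Y_{2,6r+5}$. Thus an object of $\A\cap\C$ has only trivial composition factors. It is then concentrated in weight zero, so it is a trivial module.
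\end{example}

\section{The structure of exact factorizations}\label{structure}

From now on all tensor categories are finite.

\begin{theorem}\label{split}
Let $\B=\A\bullet\C$. Then the following hold:
\begin{enumerate}
\item
There is a canonical natural isomorphism $s_{X,Y}:X\ot Y\to Y\ot X$, $X\in\A_{\ad}$, $Y\in\C_{\ad}$, satisfying both hexagon axioms. It turns $\ot$ into an equivalence of tensor categories
$$\A_{\ad}\bt\C_{\ad}\xrightarrow{\cong}\B_{\ad}.$$
\item
We have an exact factorization $U(\B)=U(\A)U(\C)$ of finite group schemes. That is, $U(\A)$ and $U(\C)$ are closed subgroup schemes of $U(\B)$, and the multiplication $U(\A)\times U(\C)\to U(\B)$ is an isomorphism of schemes.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Retain the notation of \ref{canonical}, and regard $L_\A,L_\C$ as objects of $\A,\C$. Since $\B\cong\A\bt\C$, a natural transformation $\phi_X:Z\ot X\to X$ defined for $X\in\A$ has a unique $\C$-linear extension to $\B$, given by $\phi_{X\ot Y}=\phi_X\ot\Id_Y$. Hence $F(K_\C)$ and $L_\A$ represent the same functor of $Z\in\B$. By Theorem \ref{criterion} we also have $\B=\C\bullet\A$. Thus
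\begin{equation}\label{KL}
F(K_\C)\cong L_\A,\qquad F(K_\A)\cong L_\C.
\end{equation}
Set $\LL_\A:=\langle K_\C\rangle$ and $\LL_\C:=\langle K_\A\rangle$. By (\ref{KL}), $F$ restricts to surjective tensor functors $\LL_\A\to\A_{\ad}$ and $\LL_\C\to\C_{\ad}$. By (\ref{KC}), $\LL_\A$ and $\LL_\C$ centralize each other:
$$c_{V,W}=c_{W,V}^{-1},\qquad V\in\LL_\A,\ W\in\LL_\C.$$

Let $V,V'\in\LL_\A$, and let $f:F(V)\to F(V')$ be \emph{any} morphism in $\B$. We claim that
$$c_{V',Y}(f\ot\Id_Y)=(\Id_Y\ot f)c_{V,Y},\qquad Y\in\C_{\ad}.$$
If $Y=F(W)$ with $W\in\LL_\C$, this is the naturality of $c_{W,-}^{-1}$. The general case follows, since every $Y\in\C_{\ad}$ is a quotient of such an object.

By \ref{subcats}, the objects $F(V)$, $V\in\LL_\A$, include a projective generator of $\A_{\ad}$. The functors $-\ot Y$ and $Y\ot-$ are exact. So there is a unique natural isomorphism $s$ with $s_{F(V),Y}=c_{V,Y}$. The hexagon axioms, as well as the identity
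\begin{equation}\label{sc}
s_{X,F(W)}=c_{W,X}^{-1},\qquad X\in\A_{\ad},\ W\in\LL_\C,
\end{equation}
hold when the objects of $\A_{\ad}$ involved are of the form $F(V)$. Passing to quotients, they hold in general. By (\ref{sc}), interchanging $\A$ and $\C$ replaces $s$ by its inverse.

The isomorphisms $\Id\ot s\ot\Id$ make $\ot:\A_{\ad}\bt\C_{\ad}\to\B$ a tensor functor. It is an embedding by Theorem \ref{criterion}, and its image is the tensor subcategory generated by $L_\A$ and $L_\C$. Using $\B\cong\A\bt\C$, and then the half-braiding on $L_\C$ provided by (\ref{KL}), we get
$$F(L_\B)\cong\int_{X\in\A}\int_{Y\in\C}X\ot Y\ot Y^*\ot X^*\cong\int_{X\in\A}X\ot L_\C\ot X^*\cong L_\C\ot L_\A.$$
Both $L_\A$ and $L_\C$ contain $\one$, so the image is $\B_{\ad}$.

(2) Restricting the universal grading of $\B$ to $\A$ and to $\C$ gives Hopf algebra maps $r_1:\OO(U(\B))\to\OO(U(\A))$ and $r_2:\OO(U(\B))\to\OO(U(\C))$. If $(r_1\ot r_2)\Delta(f)=0$, then $f\in\End(\Id_\B)$ vanishes on all $X\ot Y$ with $X\in\A$, $Y\in\C$, so $f=0$. By (1), Theorem \ref{criterion} and Proposition \ref{adjoint}, we have $|U(\B)|=|U(\A)|\,|U(\C)|$. Hence $(r_1\ot r_2)\Delta$ is bijective. Composing it with counits shows that $r_1,r_2$ are surjective.
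\end{proof}

For fusion categories, the following is proved in \cite{ENO2}.

\begin{corollary}\label{rigid}
If $U(\A)=U(\C)=1$, then every exact factorization $\A\bullet\C$ is tensor equivalent to $\A\bt\C$, compatibly with the embeddings of the factors. \qed
\end{corollary}

\begin{example}
Let $A,C$ be finite dimensional Hopf algebras with no nontrivial central Hopf subalgebras, and let $B$ be a double cross coproduct of $A$ and $C$. Then $\Rep(B)=\Rep(A)\bullet\Rep(C)$ \cite[Section 4]{BG}. The tensor equivalence of Corollary \ref{rigid} commutes with the forgetful functors, so $B$ is a Drinfeld twist of $A\ot C$.
\end{example}

For the rest of this section, assume that $G_1:=U(\A)$ and $G_2:=U(\C)$ are reduced. Thus $\A$ is a $G_1$-extension of $\A_{\ad}$, and $\C$ is a $G_2$-extension of $\C_{\ad}$.

\begin{definition}\label{datum}
A \emph{factorization datum} for $(\A,\C)$ consists of:
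\begin{enumerate}
\item
A finite group $G$ with an exact factorization $G=G_1G_2$, and a normalized cocycle $\nu\in Z^4(G,k^\times)$ equal to $1$ on $G_1$ and on $G_2$.
\item
A $\nu$-twisted $G$-extension $\tA$ of $\A_{\ad}$ whose restriction to $G_1$ is $\A$, with a tensor functor $\Vect(G_2)\to\bigoplus_{g\in G_2}\tA_g$, $g\mapsto v_g\in\tA_g$.
\item
A $\nu^{-1}$-twisted $G$-extension $\tC$ of $\C_{\ad}$ whose restriction to $G_2$ is $\C$, with a tensor functor $\Vect(G_1)\to\bigoplus_{g\in G_1}\tC_g$, $g\mapsto u_g\in\tC_g$.
\end{enumerate}
\end{definition}

The tensor functors in (2) and (3) identify their targets with crossed products $\A_{\ad}\rtimes G_2$ and $\C_{\ad}\rtimes G_1$.

\begin{theorem}\label{classification}
Assume that $U(\A)$ and $U(\C)$ are reduced. Then the following hold:
\begin{enumerate}
\item
For every factorization datum,
$$\tA\bt_G\tC:=\bigoplus_{g\in G}\tA_g\bt\tC_g$$
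is a finite tensor category with an exact factorization $\A\bullet\C$. The factors are embedded by $X\mapsto X\bt u_g$ for $X\in\A_g$, and $Y\mapsto v_g\bt Y$ for $Y\in\C_g$.
\item
Every exact factorization $\B=\A\bullet\C$ is of this form, up to a tensor equivalence compatible with the embeddings of the factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\T:=\A_{\ad}\bt\C_{\ad}$.

(1) The factors $\nu$ and $\nu^{-1}$ in the pentagon axiom cancel, so $\tA\bt_G\tC$ is a $G$-extension of $\T$. Its dimension is $|G|\,\FPdim(\T)=\FPdim(\A)\FPdim(\C)$. The objects $u_g,v_g$ are invertible, hence simple, so the two given tensor functors are embeddings. The intersection of their images lies in degree $G_1\cap G_2=\{e\}$, where it is $\Vect$. So the claim follows from Theorem \ref{criterion}.

(2) By Theorem \ref{split}, $G:=U(\B)=G_1G_2$ is a finite group, and $\B$ is a $G$-extension of $\T$. Its components are $\B_{g_1g_2}\cong\A_{g_1}\bt\C_{g_2}$, $g_i\in G_i$.

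\emph{Step 1: each $\B_g$ is the product of an invertible $\A_{\ad}$-bimodule category $\tA_g$ and an invertible $\C_{\ad}$-bimodule category $\tC_g$.} First let $g\in G_1$. Using $s$, the equivalence $\ot:\A_g\bt\C_{\ad}\to\B_g$ becomes an equivalence of $(\A_{\ad},\T)$-bimodule categories. The remaining left action of $\C_{\ad}$ is a tensor functor
$$\rho:\C_{\ad}\to\End_{\A_{\ad}|\T}(\A_g\bt\C_{\ad})=\End_{\A_{\ad}|\A_{\ad}}(\A_g)\bt\C_{\ad},$$
where the last factor acts by left multiplication. Since $\A_g$ is invertible, the target is a tensor category, and $\Id\bt\C_{\ad}$ is a tensor subcategory of it. For $W\in\LL_\C$, consider the isomorphisms
$$c_{W,X}\ot\Id_Y:W\ot X\ot Y\to X\ot W\ot Y,\qquad X\in\A_g,\ Y\in\C_{\ad}.$$
They commute with the right action of $\C_{\ad}$. By (\ref{sc}) and the hexagon axioms, they also commute with both actions of $\A_{\ad}$. Hence $\rho(F(W))\cong\Id\bt F(W)$. Every object of $\C_{\ad}$ is a quotient of some $F(W)$, so $\rho=\Id\bt\phi_g$ for a tensor endofunctor $\phi_g$ of $\C_{\ad}$. It is surjective, hence an equivalence.

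Thus $\B_g\cong\tA_g\bt\tC_g$ as $\T$-bimodule categories, where $\tA_g:=\A_g$, and $\tC_g$ is $\C_{\ad}$ with the left action twisted by $\phi_g$. The inclusion $\A_g\subset\B_g$ becomes the $\A_{\ad}$-bimodule functor $X\mapsto X\bt u_g$, where $u_g:=\one\in\tC_g$. In the same way, for $g\in G_2$ we get $\B_g\cong\tA_g\bt\C_g$, with the inclusion $Y\mapsto v_g\bt Y$. For general $g=g_1g_2$, use $\B_g\cong\B_{g_1}\bt_\T\B_{g_2}$.

\emph{Step 2: factoring the tensor structure.} By Lemma \ref{kunneth}, we can choose isomorphisms $m_{g,h}\cong m^1_{g,h}\bt m^2_{g,h}$ for the products of $\B$, and then write its associativity constraint as $a_{f,g,h}=a^1_{f,g,h}\bt a^2_{f,g,h}$. We make the canonical choices when an index equals $e$. Then $(\tA,m^1,a^1)$ and $(\tC,m^2,a^2)$ are twisted $G$-extensions. Their cocycles $\nu,\nu'$ satisfy $\nu\nu'=1$, by the pentagon axiom for $\B$.

\emph{Step 3: normalization.} Let $g,h\in G_1$, and let $m^\A_{g,h}$ be the product of $\A$. The tensor structure of the inclusion $\A\subset\B$ is an isomorphism
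$$m^1_{g,h}\bt m^2_{g,h}(u_g,u_h)\cong m^\A_{g,h}\bt u_{gh}$$
in the category $\Fun_{\A_{\ad}|\A_{\ad}}(\A_g\bt_{\A_{\ad}}\A_h,\A_{gh})\bt\tC_{gh}$. The right side is simple, so we may choose $m^1_{g,h}=m^\A_{g,h}$. The displayed isomorphism is then $\Id\bt J_{g,h}$ for a unique isomorphism $J_{g,h}:m^2_{g,h}(u_g,u_h)\to u_{gh}$.

For $f,g,h\in G_1$, the isomorphism $a^1_{f,g,h}$ is a scalar multiple of the associativity constraint of $\A$. Rescaling $a^1$ and $a^2$ by inverse scalars, we may assume that the two coincide. Then $\tA$ restricts to $\A$ on $G_1$, and $\nu=1$ on $G_1$. The tensor functor axiom for $\A\subset\B$ now says exactly that $(u,J)$ is a tensor functor $\Vect(G_1)\to\bigoplus_{g\in G_1}\tC_g$.

Since $G_1\cap G_2=\{e\}$, the symmetric normalization on $G_2$ can be made independently. This gives the required datum.
\end{proof}

\begin{corollary}
If $U(\C)=1$ and $G=U(\A)$ is reduced, then the exact factorizations $\A\bullet\C$ are precisely the categories $\A\bt_G(\C\rtimes G)$, for actions of $G$ on $\C$ by tensor autoequivalences.
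\end{corollary}

\begin{proof}
Here $G=G_1$, so $\nu=1$, $\tA=\A$ and $\tC=\C\rtimes G$.
\end{proof}

The next example shows that one cannot always take $\nu=1$, and answers \cite[Question 3]{MPP} in the negative.

\begin{example}\label{notbicrossed}
Let $k=\mathbb{C}$, and let $\omega$ be the nontrivial class in $H^3(\mathbb{Z}/2,\mathbb{C}^\times)$. The nontrivial simple object $z$ of $\Vect(\mathbb{Z}/2,\omega)$ lifts to two invertible objects $z_\pm$ of order $2$ in the center, with self-braidings $\pm i$.

Pull $\omega$ back to $\Lambda:=\mathbb{Z}/2\times A_6$. Let $H\subset\Lambda$ be generated by $(\bar1,t)$, where $t\in A_6$ has order $4$. The pullback of $\omega$ under $\mathbb{Z}/4\to\mathbb{Z}/2$ is trivial, so there is a twisted group algebra $A$ of $H$ in $\Vect(\Lambda,\omega)$. Let $\C_1$ be the fusion category of $A$-bimodules. Since $\Z(\C_1)\cong\Z(\Vect(\Lambda,\omega))$, there is an invertible $w\in\Z(\C_1)$ of order $2$ with self-braiding $-i$.

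We claim that $U(\C_1)=1$. The free bimodules $F_x:=A\ot x\ot A$, $x\in\Lambda$, depend only on $HxH$, contain all simple objects, and satisfy $F_x\ot_AF_y\cong\bigoplus_{h\in H}F_{xhy}$. The subgroup of order $2$ of $H$ is not normal in $\Lambda$, so $H\cap xHx^{-1}=1$ for some $x$. Then $F_x$ is simple and $F_e\ot_AF_x$ is a multiple of $F_x$. So $F_e$ has trivial degree. If $X$ is a simple summand of any $F_y$, then $F_e\ot_AX=A\ot X$ is a multiple of $F_y$, so $F_y$ is homogeneous. Hence $y\mapsto\deg F_y$ is a surjective homomorphism $\Lambda\to U(\C_1)$ which is trivial on $H$. The normal closure of $H$ is $\Lambda$, and the claim follows.

Let $D$ be the dihedral group of order $8$, generated by involutions $g,h$. Give its central element $d=(gh)^2$ the trivial half-braiding. The object $b:=z_+\bt w\bt d$ in the center of
$$\Vect(\mathbb{Z}/2,\omega)\bt\C_1\bt\Vect(D)$$
has order $2$ and trivial self-braiding, so it generates a copy of $\Rep(\mathbb{Z}/2)$. Let $\B$ be the corresponding de-equivariantization \cite[Section 8.23]{EGNO}. Its simple objects are the orbits of $b$ on simple objects, and $\FPdim(\B)=8\,\FPdim(\C_1)$. Since $e,g,h$ are distinct modulo $\langle d\rangle$, the categories
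$$\A:=\Vect(\mathbb{Z}/2,\omega)\bt\Vect(\langle g\rangle),\qquad\C:=\C_1\bt\Vect(\langle h\rangle)$$
embed in $\B$ with trivial intersection. So $\B=\A\bullet\C$. As $hg=dgh$, we have in $\B$
\begin{equation}\label{hg}
h\ot g\cong(z\ot g)\ot(w\ot h),\qquad w\in\C_1=\C_{\ad}.
\end{equation}
Note that the fusion subcategories $\langle g\rangle\cong\Vect(\mathbb{Z}/2)$ and $\langle z\ot g\rangle\cong\Vect(\mathbb{Z}/2,\omega)$ of $\A$ are not equivalent.

Suppose $\B$ comes from a datum with $\nu=1$. Since $\A_{\ad}=\Vect$, the category $\tA$ is a pointed fusion category with group $G$, containing $\A$. By (\ref{hg}), $g$ and $z\ot g$ are conjugate in $G$. So the two subcategories are equivalent, a contradiction.

Now suppose that this factorization is a bicrossed product \cite[Section 4]{MPP}. Then $\A$ and $\C$ carry group gradings $|\cdot|$, the grading group of each acts on the other category, and $Y\ot X\cong(|Y|\triangleright X)\ot(Y\triangleleft|X|)$ for homogeneous $X\in\A$, $Y\in\C$. Moreover, $|Y\triangleleft x|=|Y|\blacktriangleleft x$ for an action $\blacktriangleleft$ on degrees, and there are isomorphisms
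$$\kappa\triangleright(X\ot X')\cong(\kappa\triangleright X)\ot((\kappa\blacktriangleleft|X|)\triangleright X')$$
compatible with associativity. For $\kappa=|h|$, equation (\ref{hg}) gives $\kappa\triangleright g\cong z\ot g$ and $\kappa\blacktriangleleft|g|=|w\ot h|=\kappa$. So $\kappa\triangleright-$ restricts to a tensor equivalence $\langle g\rangle\to\langle z\ot g\rangle$, again a contradiction.
\end{example}

\section{Extensions of tensor categories}\label{extensions}

Let $\ExFac(\C,\A)$ be the set of exact factorizations $\A\bullet\C$, up to tensor equivalences intertwining the embeddings of both factors. Let $\M$ be an indecomposable exact $\A$-module category, and let $\A^*_\M$ be the dual category. By \cite[Theorem 5.1]{BG} there are maps
$$\alpha_\M:\Ext(\C,\A,\M)\rightleftarrows\ExFac(\C^{\op},\A^*_\M):\beta_\M.$$
The map $\alpha_\M$ sends (\ref{ES}) to the dual of $\B$ with respect to $\C\bt\M$. The map $\beta_\M$ sends an exact factorization to its dual with respect to the module category induced from $\M$; here we use $(\A^*_\M)^*_\M=\A$.

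\begin{theorem}\label{bijection}
For every $\M$, the maps $\alpha_\M$ and $\beta_\M$ are mutually inverse.
\end{theorem}

\begin{proof}
Write $\M=\Mod(A)_\A$, and set $\A^\vee:=\Bimod_\A(A)=(\A^*_\M)^{\op}$. Then $\M$ is an invertible $(\A,\A^\vee)$-bimodule category, whose inverse $\M^{-1}$ is the category of left $A$-modules in $\A$. Reversing tensor products, we identify $\ExFac(\C^{\op},\A^*_\M)$ with $\ExFac(\C,\A^\vee)$.

Given a finite tensor category $\B\supset\A$, set
$$\N:=\B\bt_\A\M=\Mod(A)_\B,\qquad\B^\vee:=\Bimod_\B(A)\supset\A^\vee.$$
The ideals of $A$ in $\B$ are the same as in $\A$. So $\N$ is exact over $\B$ by Theorem \ref{csz}, and is indecomposable. It is therefore an invertible $(\B,\B^\vee)$-bimodule category. Since $\B^\vee=\M^{-1}\bt_\A\N$, the action functor
\begin{equation}\label{mirror}
\M\bt_{\A^\vee}\B^\vee\to\N
\end{equation}
is an equivalence of $(\A,\B^\vee)$-bimodule categories. So the mirror image of the construction, applied to $\B^\vee\supset\A^\vee$, returns $\N\supset\M$. By the double dual theorem \cite[Theorem 7.12.11]{EGNO}, it also returns $\B\supset\A$. The same argument applies with the two sides exchanged. Thus $\B\mapsto\B^\vee$ is an equivalence between finite tensor categories containing $\A$ and those containing $\A^\vee$.

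A tensor functor $\C\to\B^\vee$ is the same as a right action of $\C$ on $\N$ commuting with $\B$. By Theorem \ref{criterion}, it defines an exact factorization $\B^\vee=\A^\vee\bullet\C$ if and only if $\ot:\A^\vee\bt\C\to\B^\vee$ is an equivalence. Apply the invertible operation $\M\bt_{\A^\vee}-$ and use (\ref{mirror}). The condition becomes that the action functor
$$\Psi:\C\bt\M\to\N,\qquad Y\bt M\mapsto M\ot Y,$$
is an equivalence. Hence $\ExFac(\C,\A^\vee)$ is the set of classes of pairs consisting of $\B\supset\A$ and a right $\C$-action on $\B\bt_\A\M$, commuting with $\B$, for which $\Psi$ is an equivalence.

In these terms, $\beta_\M$ transports the action of $\B$ to $\C\bt\M$ along $\Psi$, which gives the functor $\Phi$ of (\ref{ES}). The map $\alpha_\M$ transports the right action of $\C$ to $\N$ along the equivalence $\Phi_*$ of (\ref{phistar}). If we start with an extension, the resulting $\Psi$ is $\Phi_*^{-1}$, so $\beta_\M\alpha_\M=\Id$. If we start with a pair, then $\Psi^{-1}$ and the resulting $\Phi_*$ are $\B$-module functors on $\B\bt_\A\M$ with the same restriction to $\M$. They are therefore canonically isomorphic, and $\alpha_\M\beta_\M=\Id$.
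\end{proof}

Combining Theorem \ref{bijection} with Theorems \ref{split} and \ref{classification}, we obtain the following.

\begin{corollary}\label{extstructure}
Set $\A^\vee:=(\A^*_\M)^{\op}$. Then the following hold:
\begin{enumerate}
\item
Every extension of $\C$ by $\A$ with respect to $\M$ is Morita equivalent to a tensor category that is faithfully graded by a group scheme with an exact factorization $U(\A^\vee)U(\C)$, with trivial component $(\A^\vee)_{\ad}\bt\C_{\ad}$.
\item
If $U(\A^\vee)$ and $U(\C)$ are reduced, then the extensions are precisely the duals, with respect to the module category induced from $\M$, of the categories defined by factorization data for $(\A^\vee,\C)$.
\item
If $U(\A^\vee)=U(\C)=1$, then $\C\bt\A$ is the only extension. \qed
\end{enumerate}
\end{corollary}

\begin{example}
Let $A\to B\to C$ be an exact sequence of finite dimensional Hopf algebras, and assume that $A$ and $C^*$ have no nontrivial central Hopf subalgebras. Then $\Rep(B)$ is an extension of $\Rep(A)$ by $\Rep(C)$ with respect to the standard fiber functor. So $\Rep(B)\cong\Rep(A)\bt\Rep(C)$ as tensor categories, by Corollary \ref{extstructure}(3).
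\end{example}

\end{document}
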